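\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\st}{\mathfrak s}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Pulled and pushed semi-wavefronts]
{Pulled and pushed semi-wavefronts for nonlinear convolution systems without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider systems of nonlinear convolution equations in space and time with a
bounded nonlinearity and an unstable equilibrium. No sign, monotonicity,
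sub-tangency or variational structure is assumed. We prove that there is either
a pulled semi-wavefront, which has the speed and the frequency predicted by the
linearization, or a pushed one, which is a faster and steeper traveling wave.
The pulled front is in general time-periodic in the moving frame, yet only
ordinary traveling waves can obstruct its existence. As a consequence, in every
monostable reaction-diffusion equation with a local delayed birth term, an
unstable positive equilibrium has a time-periodic pulled front. We also obtain
pattern-forming fronts in neural fields arbitrarily far from the Turing
threshold, and pulled or pushed fronts in all reaction-diffusion systems with an
invariant box. An example shows that the pushed alternative cannot be removed.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

The subject of this paper is the system of nonlinear convolution equations
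\begin{equation}\label{eq}
u(t,x)=\int_0^\infty\!\!\int_\R K(s,y)\,g(u(t-s,x-y))\,dy\,ds,
\qquad (t,x)\in\R^2 .
\end{equation}
Here $u\in\R^N$, $g:\R^N\to\R^M$, $g(0)=0$, and $K$ is a real $N\times M$
matrix kernel. The variation of constants formula brings semilinear parabolic
systems to this form, also in the presence of delays and non-local terms. For
$N=1$ and non-negative $K,g$, the traveling wave profiles of \eqref{eq} solve the
scalar equation of \cite{AGT,DK,GPT}. Gomez, Prado and Trofimchuk \cite{GPT}
proved that, for sub-tangential and possibly non-monotone $g$, a semi-wavefront
exists as soon as the characteristic function changes sign. Our aim is a
criterion of this kind which makes no use of positivity.

Such a criterion is needed already for the models of \cite{GPT}. Their positive
equilibrium may itself be unstable, and the linearization there does not preserve
any sign. The same holds for Turing and Hopf instabilities in general. For such
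states the marginal stability theory \cite{DL,vS} predicts a front whose speed,
frequency and decay rate are computed from the linearization, unless a faster and
steeper front takes over. The predicted front usually oscillates in the moving
frame, so the notion of a semi-wavefront has to be widened.

We call a continuous bounded solution $u(t,x)=\phi(x+ct,t)\not\equiv0$ of
\eqref{eq} a \emph{semi-wavefront of speed $c$ and frequency $\omega$} if
$\phi(\xi,t)$ is $2\pi/\omega$-periodic in $t$ and tends to $0$ as
$\xi\to-\infty$, uniformly in $t$. For $\omega=0$ periodicity means that $\phi$
does not depend on $t$. A semi-wavefront which does not depend on $t$ is called
\emph{rigid}. The \emph{steepness} of $\phi$ is
$$
\st(\phi):=\sup\{\eta\ge0:\ e^{-\eta\xi}\phi(\xi,t)\ \text{is bounded}\}\in[0,+\infty].
$$
The characteristic function of \eqref{eq} is
$$
\chi(\lambda,z):=\det\bigl(I-\hat K(\lambda,z)g'(0)\bigr),\qquad
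\hat K(\lambda,z):=\int_0^\infty\!\!\int_\R K(s,y)e^{-\lambda s-zy}\,dy\,ds .
$$
Our hypotheses involve real numbers $c_*,\omega_*$ and $0<\eta_*<\bar\eta$.
\begin{description}
\item[(G)] $g$ is continuous and bounded, $g(0)=0$, and $g$ is $C^2$ near $0$.
\item[(K)] $|K(s,y)|\,(1+e^{-\bar\eta(y+c_*s)})$ is integrable on $\R_+\times\R$.
\item[(M)] M1. $\chi(\lambda,z)\ne0$ whenever $\Re z=\eta_*$ and
$\Re\lambda>c_*\eta_*$.

\noindent M2. There are $c_j>c_*$ and $z_j\in\C$ with $\Re z_j<\eta_*$ such that
$$
c_j\to c_*,\qquad \Re z_j\to\eta_*,\qquad \chi(c_jz_j+i\omega_*,z_j)=0 .
$$
\end{description}
Dissipative models are reduced to (G) by truncation. Condition (M) serves to
define the linear speed $c_*$, the frequency $\omega_*$ and the decay rate
$\eta_*$, and contains no non-degeneracy requirement. In all our applications it
follows from the instability of the equilibrium alone (Lemma \ref{disp}), with
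\begin{equation}\label{cstar}
c_*=\min_{\eta>0}\frac{\Lambda(\eta)}{\eta}=\frac{\Lambda(\eta_*)}{\eta_*},
\end{equation}
where $\Lambda(\eta)$ is the largest growth rate $\Re\lambda$ of a linear mode
$e^{\lambda t+zx}$ with $\Re z=\eta$.

For $c\ge c_*$, the decaying modes $e^{z\xi+i\sigma t}$ which are compatible with
the frequency $\omega$ are indexed by
$$
Z(c,\omega):=\{(z,\sigma):\ 0<\Re z<\bar\eta,\ \sigma\in\omega\Z,\
\chi(cz+i\sigma,z)=0\}.
$$
We begin with a version of the Diekmann--Kaper description \cite{DK} of the
leading edge.

\begin{theorem}\label{edge}
Assume {\rm(G), (K)}. Let $\phi$ be a semi-wavefront of speed $c\ge c_*$ and
frequency $\omega$, and let $\eta:=\st(\phi)\in(0,\bar\eta)$. Then, for some
$\epsilon>0$,
$$
\phi(\xi,t)=\sum_{(z,\sigma)\in Z(c,\omega),\ \Re z=\eta}
p_{z,\sigma}(\xi)e^{z\xi+i\sigma t}+O(e^{(\eta+\epsilon)\xi}).
$$
The sum is finite and does not vanish identically. Each $p_{z,\sigma}$ is a
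vector polynomial of degree less than the multiplicity of the zero $z$.
\end{theorem}

A semi-wavefront will be called
\begin{itemize}
\item a \emph{pulled front} if it has speed $c_*$, frequency $\omega_*$ and
$\st(\phi)\ge\eta_*$;
\item a \emph{pushed front} if it is rigid, has speed $c>c_*$ and
$\st(\phi)>\eta_*$.
\end{itemize}
Thus the borderline case $c=c_*$, $\st(\phi)>\eta_*$ is counted as pulled. In the
usual situation the only marginal zeros are a double zero $z_*$ and its
conjugate. Theorem \ref{edge} then gives the familiar tail
$\Re[(v_1\xi+v_0)e^{z_*\xi+i\omega_*t}]$ of a pulled front. The main result of
the paper is the following alternative.

\begin{theorem}\label{main}
Assume {\rm(G), (K), (M)}. Then \eqref{eq} has a pulled front or a pushed front.
If $g$ is odd, then \eqref{eq} has a pulled front.
\end{theorem}

Note that the second possibility concerns rigid waves only. To obtain a
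time-periodic front at the linear speed it is therefore enough to exclude steep
solutions of an equation in \emph{one} variable. We do this in Section
\ref{apps} for two models, with no restriction on the distance from the
instability threshold. On the other hand, a pulled front need not exist
(Proposition \ref{example}).

Theorem \ref{main} is deduced from a criterion for the non-critical speeds, which
corresponds to the existence theorem of \cite{GPT}.

\begin{theorem}\label{fast}
Assume {\rm(G), (K), M1}, and fix $c>c_*$, $\omega\in\R$. Suppose that $g$ is
odd, or that no pushed front has speed $\ge c$. If $(z,\sigma)\in Z(c,\omega)$
and $\Re z<\eta_*$, then \eqref{eq} has a semi-wavefront $\phi$ of speed $c$ and
frequency $\omega$ with $\st(\phi)\ge\Re z$.

More precisely, let $V=\Re(ve^{z\xi+i\sigma t})\not\equiv0$, where
$v=\hat K(cz+i\sigma,z)g'(0)v$. Then $\phi$ can be chosen so that either
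$\st(\phi)>\eta_*$, or $\phi=V+O(e^{\gamma'\xi})$ as $\xi\to-\infty$ for some
$\gamma'>\Re z$.
\end{theorem}

\begin{remark}
Put $L=\sup_{u\neq0}|g(u)|/|u|$. A pushed front satisfies
$e^{-\eta_*\xi}\phi\in L^2(\R)$. By Plancherel's theorem, there is none of speed
$c$ if $L\sup_{\Re z=\eta_*}\|\hat K(cz,z)\|<1$. This inequality holds for all
large $c$. For a scalar kernel $K\ge0$ it holds for all $c>c_*$ under the
sub-tangency condition $|g(u)|\le g'(0)|u|$, because M1 then implies
$g'(0)\hat K(c\eta_*,\eta_*)<1$. In this sense the absence of pushed fronts
replaces sub-tangency.
\end{remark}

For the equation $u_t=u_{xx}+f(u)$ the alternative between pulled and pushed
fronts goes back to Hadeler and Rothe \cite{HR}. Without positivity, the
published constructions known to us rely on a small parameter or on a special
structure. Time-periodic fronts near the onset of instability were found in
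\cite{CE,EW,FH}; see \cite{HJ} for recent work. The FitzHugh--Nagumo system was
treated in a singular limit in \cite{CS}. Rigid fronts in non-local gradient
systems were obtained in \cite{BB}. The closest predecessor of Theorem
\ref{main} is Scheel's work \cite{Sch} on the Cahn--Hilliard equation. There,
time-periodic fronts of large amplitude are obtained from the gradient structure,
the Conley index and a count of spatial exponents. In the general selection
theorem of Avery and Scheel \cite{AS} the existence of a critical front is a
hypothesis. We refer to \cite{AHS} for a survey.

Our proof combines the Leray--Schauder degree in an exponentially weighted space
with two known tools. These are the calculus of truncated convolution operators
modulo compact ones \cite{GK}, and the fact that the degree of a map commuting
with a circle action is determined on the fixed subspace \cite{IV}.

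Let us also say what is not proved. We make no claim about the stability of the
fronts or their selection by the Cauchy problem. The behavior of $\phi$ at
$+\infty$ is identified only in Section \ref{neural}; in general we do not exclude
that $\phi$ returns to $0$. No sign of $\phi$ is asserted, so our theorems
complement those of \cite{GPT} and do not contain them. Finally, in exceptional
systems the speed \eqref{cstar} is larger than the speed defined by pinched
double roots \cite{FHSS}.

Theorem \ref{edge} is proved in Section \ref{s2}. Section \ref{s3} defines and
computes a degree of the zero solution, and Section \ref{s4} derives from it
Theorems \ref{fast} and \ref{main}. Section \ref{apps} contains the applications.
Condition (M) is verified in the Appendix.

\section{The proof of the leading edge formula (Theorem \ref{edge})}\label{s2}

1. We first fix the notation for the whole paper. Let
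$\T=\R/(2\pi/\omega)\Z$ if $\omega\ne0$, and let $\T$ be the trivial group if
$\omega=0$. We equip $\G=\R\times\T$ with the measure $d\xi\,dt$, where $dt$ has
mass one. Let $K_c$ be the density of the image of $K(s,y)\,ds\,dy$ under the map
$(s,y)\mapsto(y+cs,s)\in\G$. Then $\phi(x+ct,t)$ solves \eqref{eq} if and only if
\begin{equation}\label{prof}
\phi=K_c*g(\phi)\quad\text{on }\G .
\end{equation}
Let $L^1_\eta$ be the space of matrix kernels with
$|k|_\eta:=\int_\G|k|e^{-\eta\xi}<\infty$, and put
$$
X_\eta:=\{\phi\in C(\G,\R^N):\ e^{-\eta\xi}\phi\to0\ \text{as}\ |\xi|\to\infty\},
\qquad \|\phi\|_\eta:=\sup_\G e^{-\eta\xi}|\phi| .
$$
Convolution with $k\in L^1_\eta$ preserves this decay, and
$\|k*\phi\|_\eta\le|k|_\eta\|\phi\|_\eta$. For $c\ge c_*$ and
$0\le\eta\le\bar\eta$,
$$
|K_c|_\eta\le\iint|K|e^{-\eta(y+cs)}\le\iint|K|\,(1+e^{-\bar\eta(y+c_*s)}).
$$
Approximating $K$ by continuous compactly supported kernels, we see that
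$c\mapsto K_c\in L^1_\eta$ is continuous. If $\eta>0$, dominated convergence gives
$|K_c|_\eta\to0$ as $c\to+\infty$. Every solution of \eqref{prof} satisfies
\begin{equation}\label{bound}
|\phi|\le M_0:=\sup|g|\iint|K| .
\end{equation}
We write $A=g'(0)$ and $r(u)=g(u)-Au$. By (G), $|r(u)|\le C|u|^2$ for all $u$,
and
\begin{equation}\label{lip}
|r(u)-r(v)|\le C(|u|+|v|)|u-v|\quad\text{for small }u,v .
\end{equation}
We also fix a smooth non-increasing function $\rho(\xi)$ which equals $1$ for
$\xi\le0$ and $0$ for $\xi\ge1$.

\smallskip
2. Let $\one$ be the unit for convolution and $a_c:=\one-K_cA$. Equation
\eqref{prof} reads
\begin{equation}\label{lin}
a_c*\phi=K_c*r(\phi).
\end{equation}
The Fourier--Laplace transform of $a_c$ is
$\Delta_\sigma(z)=I-\hat K(cz+i\sigma,z)A$, $\sigma\in\omega\Z$. By the
Riemann--Lebesgue lemma it tends to $I$ as $|\Im z|+|\sigma|\to\infty$, uniformly
for $0\le\Re z\le\bar\eta$. It is also analytic in $z$. Hence only finitely many
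points of $Z(c,\omega)$ have $\Re z$ in a given compact subset of $(0,\bar\eta)$.

Call $\eta\in(0,\bar\eta)$ \emph{regular} if no point of $Z(c,\omega)$ has
$\Re z=\eta$. For such $\eta$, Wiener's lemma on the group $\G$ (see \cite{Ru}),
applied to the determinant, and Cramer's rule show that $a_c$ has an inverse in
$\one+L^1_\eta$. By M1, $\eta_*$ is regular for all $c>c_*$ and all $\omega$.

\smallskip
3. Now let $\phi$ and $\eta$ be as in the theorem. Choose $\epsilon\in(0,\eta/3)$
so that all points of $[\eta-2\epsilon,\eta+2\epsilon]\setminus\{\eta\}$ are
regular. Since $|r(\phi)|\le C\min\{1,e^{2(\eta-\epsilon)\xi}\}$, we have
$K_c*r(\phi)\in X_{\eta+\epsilon}$. So there is $\psi\in X_{\eta+\epsilon}$ with
$a_c*\psi=K_c*r(\phi)$. The function $V=\phi-\psi$ satisfies
$$
a_c*V=0,\qquad |V|\le C(e^{(\eta-\epsilon)\xi}+e^{(\eta+\epsilon)\xi}),
$$
and $V\not\equiv0$ because $\st(\phi)<\eta+\epsilon$.

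Let $V_\sigma(\xi)$ and $a_{c,\sigma}$ be the Fourier coefficients of $V$ and
$a_c$ with respect to $t$. Take $m\in C_c^\infty(\R)$ and set
$$
W=m*V_\sigma,\qquad q=a_{c,\sigma}*(\rho W)=-a_{c,\sigma}*((1-\rho)W).
$$
All derivatives of $\rho W$ belong to $L^1_{\eta-2\epsilon}$, and all derivatives
of $(1-\rho)W$ belong to $L^1_{\eta+2\epsilon}$. Thus the bilateral Laplace
transform $\hat q$ is continuous and $O(|z|^{-2})$ in the strip
$|\Re z-\eta|\le2\epsilon$, and analytic inside it. The transform of $\rho W$
equals $\Delta_\sigma^{-1}\hat q$ on the left edge of the strip. That of
$(1-\rho)W$ equals $-\Delta_\sigma^{-1}\hat q$ on the right edge. By the inversion
formula and the residue theorem,
$$
W(\xi)=-\sum_{\Re z=\eta}\operatorname{Res}\,
e^{z\xi}\Delta_\sigma(z)^{-1}\hat q(z).
$$
So $W$ lies in the finite-dimensional space of exponential polynomials described
in the theorem, and this space does not depend on $m$. Letting $m$ tend to the
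Dirac measure, we obtain the same for $V_\sigma$. In particular, $V_\sigma=0$ for
all but finitely many $\sigma$. \hfill$\square$

\section{The degree of the zero solution}\label{s3}

In this section we assume (G), (K), M1 and fix $c>c_*$ and $\omega\in\R$. We write
$\eta=\eta_*$ and $X=X_\eta$, and denote by $B$ the open unit ball of $X$. By
\eqref{bound} and Theorem \ref{edge}, a non-zero solution in $X$ with a speed
larger than $c_*$ is a semi-wavefront with $\st(\phi)>\eta_*$.

\subsection{Reduction to a compact perturbation of the identity.}
The operator $K_c*g(\cdot)$ is not compact in $X$, since near $\xi=-\infty$ it acts
as a linear convolution. We remove this part with the help of the following
observation.

\begin{lemma}\label{comp}
Let $k$ range over a compact subset of $L^1_\eta$. Let $f$ range over the
continuous functions with $e^{-\eta\xi}|f|\le\vartheta(\xi)$, where $\vartheta$ is
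bounded and $\vartheta(\pm\infty)=0$. Then the functions $k*f$ form a precompact
subset of $X$.
\end{lemma}

\begin{proof}
The functions $e^{-\eta\xi}(k*f)$ are uniformly bounded and tend to zero uniformly
as $|\xi|\to\infty$. They are equicontinuous because translation is continuous in
$L^1(\G)$. It remains to apply the Arzel\`a--Ascoli theorem.
\end{proof}

For $a=\one+k$ with $k\in L^1_\eta$, define the truncated convolution operator
$$
T(a)\phi:=\phi+k*(\rho\phi),\qquad \|T(a)-I\|\le|k|_\eta .
$$
If also $a'=\one+k'$, then
\begin{equation}\label{mult}
T(a*a')\phi-T(a)T(a')\phi=k*\bigl[(1-\rho)\,(k'*(\rho\phi))\bigr].
\end{equation}
For $\phi\in B$ the bracket vanishes when $\xi\le0$. For $\xi\geq0$ its modulus is
at most $e^{\eta\xi}\int_{\xi'\ge\xi-1}|k'|e^{-\eta\xi'}$. Hence the operator
\eqref{mult} is compact by Lemma \ref{comp}. Next,
\begin{equation}\label{split}
\phi-K_c*g(\phi)=T(a_c)\phi-K_c*\mathcal N(\phi),\qquad
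\mathcal N(\phi):=g(\phi)-\rho A\phi .
\end{equation}
On $\overline B$ we have $e^{-\eta\xi}|\mathcal N(\phi)|\le Ce^{-\eta|\xi|}$. Indeed,
$\mathcal N(\phi)=r(\phi)$ for $\xi\le0$, and $\mathcal N(\phi)$ is bounded for
$\xi\ge0$. This estimate and the continuity of $g$ also show that $\mathcal N$ is
continuous in the norm $\|\cdot\|_\eta$.

For $\tau\in(0,1]$ put $K^\tau=K_{c-1+1/\tau}$, and put $K^0=0$. This is a
continuous path in $L^1_\eta$ with $K^1=K_c$. All kernels $a^\tau=\one-K^\tau A$
are invertible in $\one+L^1_\eta$.

\begin{lemma}\label{param}
There is a norm-continuous family of invertible operators $P_\tau:X\to X$,
$\tau\in[0,1]$, which commute with the shifts in $t$, such that
$$
F_\tau(\phi):=P_\tau\bigl(\phi-K^\tau*g(\phi)\bigr)
$$
has the following properties: $F_0=I$, and the map
$(\tau,\phi)\mapsto\phi-F_\tau(\phi)$ is continuous and compact on
$[0,1]\times\overline B$.
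\end{lemma}

\begin{proof}
By uniform continuity, there is an integer $n$ such that the kernels
$$
d_j^\tau:=(a^{j\tau/n})^{-1}*a^{(j-1)\tau/n},\qquad j=1,\dots,n,
$$
satisfy $|d_j^\tau-\one|_\eta<1$ for all $\tau$. Then each $T(d^\tau_j)$ is
invertible, and so is
$$
P_\tau:=T(d_n^\tau)\cdots T(d_1^\tau).
$$
Clearly $P_0=I$. Since $d_n^\tau*\dots*d_1^\tau*a^\tau=\one$, formula \eqref{mult}
shows that $I-P_\tau T(a^\tau)$ is a norm-continuous family of compact operators.
By \eqref{split},
$$
\phi-F_\tau(\phi)=(I-P_\tau T(a^\tau))\phi+P_\tau(K^\tau*\mathcal N(\phi)),
$$
and Lemma \ref{comp} applies to the last term.
\end{proof}

\subsection{Only rigid waves affect the degree.}
Let $Y\subset X$ be the subspace of functions independent of $t$. The next lemma
is a known property of circle actions, cf.\ \cite{IV}. We include a proof for
completeness. For the standard properties of the degree see \cite{De}.

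\begin{lemma}\label{circle}
Let $F:\overline B\to X$ be a compact perturbation of the identity which commutes with
the shifts in $t$ and has no zeros on $\partial B$. Then
$$
\deg(F,B,0)=\deg(F|_Y,B\cap Y,0).
$$
\end{lemma}

\begin{proof}
We may assume that $\omega\ne0$. The shifts $\theta_s$, $s\in\T$, form a strongly
continuous group of isometries of $X$. Put $H=I-F$. By Fej\'er's theorem the
precompact invariant set $H(\overline B)$ has a finite $\epsilon$-net consisting of
trigonometric polynomials in $t$. Their shifts span a finite-dimensional
invariant space $E$. If $\Pi$ is the Schauder projection associated with the
net, then
$$
\tilde H(\phi)=\int_\T\theta_{-s}\Pi(\theta_sH(\phi))\,ds
$$
commutes with the shifts, takes values in $E$ and is $\epsilon$-close to $H$. It
therefore suffices to prove the formula for an equivariant map
$f:\overline B\cap E\to E$. By smoothing and averaging we may assume that $f$ is smooth.

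Write $E=E_0\oplus E_1$, where $E_0=E\cap Y$ and $E_1$ is a sum of copies of $\C$
on which $\theta_s$ acts as $e^{in_j\omega s}$ with integers $n_j\ge1$. After adding
a small vector of $E_0$ to $f$, we may assume that $0$ is a regular value of
$f|_{E_0}$. At each of the finitely many zeros in $E_0$ the derivative of $f$
commutes with the shifts. So it is block diagonal, and its $E_1$-block is complex
linear. Adding to $f$ a small multiple of the projection onto $E_1$, we make these
blocks invertible. Their real determinants are then positive. Hence the zeros in
$E_0$ are non-degenerate, and their total contribution is the degree of
$f|_{E_0}$.

The other zeros form a compact invariant set. It has an invariant open
neighborhood $U\subset B\cap E$ whose closure does not meet $E_0$. For a prime
$p>\max n_j$, the subgroup $\Z_p\subset\T$ acts freely on $E\setminus E_0$. There
$f$ defines a section of a vector bundle over the quotient manifold. After a
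small perturbation this section is transversal to the zero section. The zeros in
$U$ then come in orbits of $p$ points with equal Jacobians. Thus $\deg(f,U,0)$ is
divisible by every large prime, and so it is zero.
\end{proof}

\begin{proposition}\label{degree}
Suppose that \eqref{prof} has no non-zero solution in $X$. If $g$ is odd, or if no
pushed front has speed $\ge c$, then $\deg(F_1,B,0)\ne0$.
\end{proposition}

\begin{proof}
The degree is defined, since $P_1$ is invertible. If $g$ is odd, then $F_1$ is
odd, and its degree is odd by Borsuk's theorem. In the second case no $F_\tau$ has
a zero in $Y\setminus\{0\}$, since such a zero would be a pushed front of speed
$c-1+1/\tau\ge c$. By Lemmas \ref{circle} and \ref{param},
$$
\deg(F_1,B,0)=\deg(F_1|_Y,B\cap Y,0)=\deg(F_0|_Y,B\cap Y,0)=1 .\qedhere
$$
\end{proof}

\section{The proof of the existence theorems}\label{s4}

\subsection{Non-critical speeds (Theorem \ref{fast}).}
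We keep the notation of Section \ref{s3}. If \eqref{prof} has a non-zero solution
in $X$, then $\st(\phi)>\eta_*$ and there is nothing more to prove. Otherwise
$\deg(F_1,B,0)\neq0$ by Proposition \ref{degree}.

\smallskip
1. We first construct a small leading edge. Put $\gamma=\Re z$ and choose a
regular $\gamma'$ with $\gamma<\gamma'<\min\{2\gamma,\eta\}$. For large $\ell$ let
$V_\ell(\xi,t)=V(\xi-\ell,t)$. Then $a_c*V_\ell=0$ and
$|V_\ell|\le\delta e^{\gamma\xi}$, where $\delta=|v|e^{-\gamma\ell}$. On the ball
$\|p\|_{\gamma'}\le\delta$ of $X_{\gamma'}$ consider the map
$$
p\mapsto a_c^{-1}*K_c*\bigl(\rho\,r(V_\ell+p)\bigr),
$$
where the inverse is taken in $\one+L^1_{\gamma'}$. On the support of $\rho$ we
have $|V_\ell+p|\le C\delta e^{\gamma\xi}$. So the values of the map lie in
$X_{\gamma'}$ and have norm at most $C\delta^2$. By \eqref{lip}, its Lipschitz
constant is at most $C\delta$. For large $\ell$ there is therefore a fixed point
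$p$. The function $\psi=V_\ell+p$ satisfies
\begin{equation}\label{psi}
\psi=K_c*(A\psi+\rho\,r(\psi)),\qquad
|\psi|\le\delta(e^{\gamma\xi}+e^{\gamma'\xi}).
\end{equation}

2. We look for a solution $\phi=\psi+w$ of \eqref{prof} with $w\in B$. By
\eqref{psi}, the equation for $w$ is
\begin{equation}\label{weq}
T(a_c)w-K_c*\mathcal N_\ell(w)=0,\qquad
\mathcal N_\ell(w):=g(\psi+w)-A\psi-\rho\,r(\psi)-\rho Aw .
\end{equation}
For $\xi\le0$ we have $\mathcal N_\ell(w)=r(\psi+w)-r(\psi)$. By \eqref{lip}, there
are $\xi_0>0$ and $C$, independent of $w\in\overline B$ and of large $\ell$, such that
$$
e^{-\eta\xi}|\mathcal N_\ell(w)|\le
\begin{cases}Ce^{\gamma\xi},&\xi\le-\xi_0,\\
Ce^{(\gamma'-\eta)\xi},&\xi\ge-\xi_0 .\end{cases}
$$
Hence $K_c*\mathcal N_\ell(\cdot)$ is continuous and compact on $\overline B$. As
$\ell\to\infty$, the function $\psi$ tends to zero locally uniformly. Together
with the last estimate and the uniform continuity of $g$ on bounded sets, this
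gives
$$
\sup_{w\in\overline B}\|\mathcal N_\ell(w)-\mathcal N(w)\|_\eta\to0 .
$$
So the left side of \eqref{weq}, multiplied by $P_1$, converges to $F_1$ uniformly
on $\overline B$. For large $\ell$ it has the same non-zero degree, and \eqref{weq} has
a solution $w\in B$. The function $\phi=\psi+w$ solves \eqref{prof}, is bounded by
\eqref{bound}, and equals $V_\ell+O(e^{\gamma'\xi})$ as $\xi\to-\infty$. Its shift
$\phi(\xi+\ell,t)$ is the required semi-wavefront. \hfill$\square$

\subsection{The critical speed (Theorem \ref{main}).}
Suppose that $g$ is odd or that there is no pushed front. We have to find a pulled
front. Take $\omega=\omega_*$. By M2 and Theorem \ref{fast}, for large $j$ there
are semi-wavefronts $\phi_j$ of speed $c_j$ and frequency $\omega_*$ with
$\st(\phi_j)\ge\Re z_j$.

Choose $\gamma\in(0,\eta_*)$ so that all points of $[\gamma,\eta_*)$ are regular
for the speed $c_*$. For large $j$ we have $\Re z_j>\gamma$, and hence
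$\phi_j\in X_\gamma$. A shift in $\xi$ multiplies the norm $\|\cdot\|_\gamma$ by an
arbitrary positive factor, so we may assume that $\|\phi_j\|_\gamma=1$. Since
$a_{c_j}\to a_{c_*}$ in $\one+L^1_\gamma$, the inverses $a_{c_j}^{-1}$ exist and are
uniformly bounded for large $j$. From \eqref{lin} and \eqref{bound} we get
$$
1\le C\sup_\G e^{-\gamma\xi}|\phi_j|^2,\qquad
e^{-\gamma\xi}|\phi_j|^2\le\min\{e^{\gamma\xi},M_0^2e^{-\gamma\xi}\}.
$$
Consequently the maxima of $|\phi_j|$ over some fixed compact set are bounded away
from zero.

The functions $\phi_j=K_{c_j}*g(\phi_j)$ are uniformly bounded. They are also
equicontinuous, because $K_{c_j}\to K_{c_*}$ in $L^1(\G)$. A subsequence converges
locally uniformly to a solution $\phi\not\equiv0$ of $\phi=K_{c_*}*g(\phi)$ with
$|\phi|\le e^{\gamma\xi}$. By Theorem \ref{edge}, $\st(\phi)\notin[\gamma,\eta_*)$.
Hence $\st(\phi)\ge\eta_*$, and $\phi$ is a pulled front. \hfill$\square$

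\section{Applications}\label{apps}

In each model below, $D(\lambda,z)=0$ is the dispersion relation at the
equilibrium under consideration, and
\begin{equation}\label{Lambda}
\Lambda(\eta):=\sup\{\Re\lambda:\ D(\lambda,z)=0,\ \Re z=\eta\}.
\end{equation}
The equilibrium is called \emph{unstable} if $\Lambda(0)>0$. The numbers
$c_*,\eta_*,\omega_*$ are those of Lemma \ref{disp}. The terms semi-wavefront and
steepness refer to the deviation of $u$ from the equilibrium.

\subsection{Fronts at the positive equilibrium of monostable equations with
delayed response \cite{AGT,GPT,TTT}.}
Consider
\begin{equation}\label{mg}
u_t(t,x)=u_{xx}(t,x)-u(t,x)+\int_\R b(u(t-h,x-y))\,J(dy),\qquad h>0 .
\end{equation}
Here $J$ is a probability measure, not necessarily symmetric, such that
$\hat J(z)=\int e^{-zy}J(dy)$ converges for all $z$. We assume only that the birth
function is smooth and monostable:
\begin{description}
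\item[(B)] $b\in C^2(\R_+)$, $b(0)=0$, $b(u)>u$ on $(0,\kappa)$, and $0<b(u)<u$ for
$u>\kappa$.
\end{description}
With $p=b'(\kappa)\le1$, the dispersion relation at $\kappa$ is
$$
D(\lambda,z)=\lambda-z^2+1-pe^{-\lambda h}\hat J(z).
$$

\begin{theorem}\label{delay}
Assume {\rm(B)} and let $\kappa$ be unstable.

{\rm(a)} Equation \eqref{mg} has a pulled or a pushed front at $\kappa$, with
$\inf u>0$.

{\rm(b)} Let $J$ be the Dirac measure at $0$. Then $c_*>0$, and there is no rigid
semi-wavefront at $\kappa$ with $\inf u>0$, $c\ge c_*$ and $\st\ge\eta_*$.
Consequently $\omega_*\ne0$, and \eqref{mg} has a pulled front at $\kappa$ which is
not rigid. Moreover, for every $c>c_*$ there is a semi-wavefront at $\kappa$ of
speed $c$.
\end{theorem}

For instance, part (b) applies to the diffusive Nicholson equation,
$b(u)=Pue^{-u}$, for all $P>e^2$ and all $h>\arccos(1/p)/\sqrt{p^2-1}$, where
$p=1-\ln P$.

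\begin{proof}
1. We check the conditions of Lemma \ref{disp}. If $\Re\lambda$ is bounded below
and $\Re z$ is bounded, then $\lambda-z^2$ is bounded on the zero set of $D$. This
bounds first $z$ and then $\lambda$. With $m=h(\lambda-z^2+1)$, the equation $D=0$
becomes $me^m=hp\hat J(z)e^{h(1-z^2)}$. The principal branch of Lambert's function
provides a solution with $\Re m\ge-1$. Hence $\Lambda(\eta)\ge\eta^2-1-1/h$.

Take $\zeta_2>\max_{[0,\kappa]}b$ and $0<\zeta_1<\min_{[\kappa,\zeta_2]}b$. Then
$b$ maps $Q=[\zeta_1,\zeta_2]$ into itself, and $\kappa$ is an interior point of
$Q$. Let $\pi:\R\to Q$ be the nearest point projection. For $\beta\ge1$ let
$\Gamma(s,y)$ be the heat kernel multiplied by $e^{-\beta s}$. Consider
\begin{equation}\label{mgint}
u=\Gamma*\Bigl[(\beta-1)\pi(u)+\int_\R b\bigl(\pi(u(\cdot-h,\cdot-y))\bigr)J(dy)\Bigr].
\end{equation}
Since $\Gamma\geq0$ has mass $1/\beta$, every solution of \eqref{mgint} takes
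values in $Q$. So, for each $\beta$, the solutions of \eqref{mgint} are exactly the
entire solutions of \eqref{mg} with values in $Q$. For $u-\kappa$, equation
\eqref{mgint} has the form \eqref{eq} with $N=1$, $M=2$ and
$$
\chi(\lambda,z)=\frac{D(\lambda,z)}{\lambda+\beta-z^2}.
$$
Condition (G) holds. Condition (K) holds for any prescribed $\bar\eta$ if
$\beta>\bar\eta^2-c_*\bar\eta$. Part (a) now follows from Lemma \ref{disp} and
Theorem \ref{main}.

\smallskip
2. From now on $\hat J=1$. The dispersion relation reads
$$
z^2=q(\lambda):=\lambda+1-pe^{-\lambda h}.
$$
By instability, $q(\lambda_0)\in(-\infty,0]$ for some $\lambda_0$ with
$\Re\lambda_0>0$. This forces $|p|>1$, so $p<-1$. The function
$s\mapsto|\Re\sqrt{q(\lambda_0+s)}|$ is continuous on $[0,\infty)$, vanishes at $0$
and is unbounded. Therefore $\Lambda(\eta)\ge\Re\lambda_0$ for all $\eta\geq0$, and
$c_*>0$.

For $c\ge c_*$ put $d_c(z)=z^2-cz-1+pe^{-chz}$. This function is negative on
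$[0,c]$ and has a positive derivative on $[c,\infty)$. So it has exactly one
positive zero $\mu$, which is simple and larger than $c$. We claim that $d_c$ has
no other zero with $\Re z\ge\eta_*$.

Let $c>c_*$. The zeros with $\Re z\ge\eta_*$ are bounded, locally uniformly in $c$,
and by M1 none lies on the line $\Re z=\eta_*$. Their number is thus independent
of $c$. For large $c$ it equals one, by Rouch\'e's theorem and comparison with
$z^2-cz-1$. This single zero is real, which proves the claim for $c>c_*$. By
Hurwitz's theorem, $d_{c_*}$ has at most one zero with $\Re z>\eta_*$, and such a
zero is again real.

Finally, let $d_{c_*}(z_0)=0$ and $\Re z_0=\eta_*$. Near $\lambda_1=c_*z_0$
consider the analytic branch $z(\lambda)=\sqrt{q(\lambda)}$ with
$z(\lambda_1)=z_0$. By M1, the function $\Re z(\lambda)-\eta_*$ has a constant sign
in a half-disc $|\lambda-\lambda_1|<\epsilon$, $\Re\lambda>\Re\lambda_1$. It
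vanishes at $\lambda_1$, so its derivative there in the imaginary direction is
zero. In other words, the number
$$
2z'(\lambda_1)=\frac{1+h(1+c_*z_0-z_0^2)}{z_0}=\frac{1+h}{z_0}+hc_*-hz_0
$$
is real. Its imaginary part is $-((1+h)|z_0|^{-2}+h)\Im z_0$. Hence $z_0$ is real,
and the claim is proved.

\smallskip
3. Suppose that $u=\phi(x+ct)$ is a rigid semi-wavefront at $\kappa$ with
$\inf\phi>0$ and $c\ge c_*$, and that $w=\phi-\kappa$ has $\st(w)\ge\eta_*$. We can
choose $Q$ so that it contains the range of $\phi$, and $\bar\eta$ as large as we
wish. By Theorem \ref{edge} and step 2, either $\st(w)=\infty$, or
$w\sim\alpha e^{\mu\xi}$ at $-\infty$ with $\alpha\ne0$. The profile equation is
$$
w''-cw'=f,\qquad f(\xi):=\phi(\xi)-b(\phi(\xi-ch)).
$$
Since $\st(w)>c>0$, it yields
\begin{equation}\label{wprime}
w'(\xi)=\int_{-\infty}^\xi e^{c(\xi-s)}f(s)\,ds .
\end{equation}
If $\st(w)=\infty$, then $\|w\|_\gamma\le C\|w\|_\gamma/(\gamma(\gamma-c))$ for all
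$\gamma>c$, with $C$ independent of $\gamma$. This gives $w\equiv0$, a
contradiction.

In the other case $f\sim\alpha(1-pe^{-ch\mu})e^{\mu\xi}$, so $\alpha w'>0$ near
$-\infty$. Suppose that $\alpha w'>0$ on $(-\infty,\xi)$. Then $\phi(\xi-ch)$ lies
strictly between $\kappa$ and $\phi(\xi)$, and (B) gives
$$
\alpha f(\xi)>\alpha\bigl(\phi(\xi)-\phi(\xi-ch)\bigr)>0 .
$$
By \eqref{wprime}, $w'$ cannot have a first zero, and $|w'(\xi)|\to\infty$ as
$\xi\to+\infty$. This contradicts the boundedness of $w$.

Thus there is no pushed front. By part (a) a pulled front exists, and we have just
seen that it is not rigid. In particular $\omega_*\neq0$. The last assertion
follows from Theorem \ref{fast} and the last statement of Lemma \ref{disp}.
\end{proof}

\subsection{Pattern formation in neural fields \cite{Am,BB}.}\label{neural}
Consider
\begin{equation}\label{nf}
u_t=-u+J*S(u),
\end{equation}
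where the convolution is taken in $x$. The kernel $J$ is an even function of
arbitrary sign, with $\int|J(y)|e^{\eta|y|}dy<\infty$ for all $\eta$. The function
$S\in C^2(\R)$ is bounded, $S(0)=0$ and $S'>0$. Here
$D(\lambda,z)=\lambda+1-S'(0)\hat J(z)$.

\begin{theorem}\label{pattern}
Suppose that $0$ is unstable and is the only constant solution of \eqref{nf}.
Then $c_*>0$, $\omega_*\ne0$, and \eqref{nf} has a pulled front $\phi$. Every
sequence $R_j\to+\infty$ has a subsequence along which
$\phi(\xi+R_j,t)\to U(\xi-c_*t)$ locally uniformly, where $U$ is a non-constant
stationary solution of \eqref{nf} with period $2\pi c_*/|\omega_*|$.
\end{theorem}

This is the period predicted in \cite{DL}. We do not assert that it is the minimal
period of $U$.

\begin{proof}
1. The entire function $\hat J$ is even and tends to zero as $|\Im z|\to\infty$ in
each vertical strip. By the maximum principle, $\Lambda(\eta)$ is the maximum of
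$-1+S'(0)\Re\hat J$ over the strip $|\Re z|\le\eta$. In particular
$\Lambda(\eta)\ge\Lambda(0)>0$, and the zeros of $D$ with $\Re\lambda\ge0$ are
bounded in each strip. If $\liminf_{\eta\to\infty}\Lambda(\eta)/\eta$ were finite,
the Borel--Carath\'eodory inequality would make $\hat J$ affine, hence zero. So
Lemma \ref{disp} applies and $c_*>0$. The bounded entire solutions of \eqref{nf}
are the solutions of \eqref{eq} with $K=e^{-s}J(y)$ and $g=S$. Conditions (G),
(K), (M) hold.

\smallskip
2. Let $\phi$ be any semi-wavefront of speed $c>0$ and frequency $\omega$ with
$\st(\phi)>0$. A dot will denote the derivative $c\partial_\xi+\partial_t$, and we
write $S$ for $S(\phi)$. By \eqref{prof}, both $\phi$ and $\dot\phi=-\phi+J*S$ are
uniformly continuous. The energy density
$$
\mathcal E=\int_0^\phi vS'(v)\,dv-\tfrac12S\,(J*S)
$$
satisfies
$\dot{\mathcal E}=-S'(\phi)\dot\phi^2+\tfrac12[\dot S\,(J*S)-S\,(J*\dot S)]$. We
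multiply this identity by $\rho(\xi-R)$ and integrate over $\G$. Since $J$ is even,
\begin{equation}\label{energy}
\Bigl|\int_\G\rho(\xi-R)S'(\phi)\dot\phi^2-c\int_\G\rho'(\xi-R)\,\mathcal E\Bigr|
\le C\int_\G m(\xi-R)|\dot\phi| ,
\end{equation}
where $m(\xi)=\int|J(y)|\,|\rho(\xi)-\rho(\xi-y)|\,dy$ is integrable. Letting
$R\to\infty$, we find that $\mathcal D:=\int_\G S'(\phi)\dot\phi^2$ is finite. Hence
$\dot\phi\to0$ as $\xi\to+\infty$, and the right side of \eqref{energy} tends to
zero. Also $\mathcal D>0$. Indeed, otherwise $u$ would be independent of $t$,
while $u(t,x)\to0$ as $t\to-\infty$.

The shifts $\phi(\xi+R_j,t)$ are precompact for locally uniform convergence. Each
limit is a solution with $\dot\phi=0$, so it has the form $U(\xi-ct)$ with
$U=J*S(U)$. By \eqref{energy}, its energy density satisfies
$c\int_\G\rho'\mathcal E=\mathcal D>0$. Thus $U\not\equiv0$, and by assumption $U$
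is not constant. It follows that $\phi$ is not rigid, that $\omega\ne0$, and that
$U$ has period $2\pi c/|\omega|$. In particular there are no pushed fronts, and
Theorem \ref{main} completes the proof.
\end{proof}

\subsection{Reaction-diffusion systems with an invariant box \cite{AHS,CCS}.}
Consider
\begin{equation}\label{rd}
u_t=\mathsf D u_{xx}+f(u),\qquad
\mathsf D=\operatorname{diag}(d_1,\dots,d_N),\quad d_i>0,\quad f\in C^2 .
\end{equation}
A box $Q=\prod[\alpha_i^-,\alpha_i^+]$ is \emph{invariant} if $\pm f_i\le0$ on its
faces $u_i=\alpha_i^\pm$. At an equilibrium $e$ we have
$D(\lambda,z)=\det(\lambda I-\mathsf Dz^2-f'(e))$.

\begin{theorem}\label{system}
Let $e$ be an unstable equilibrium in the interior of an invariant box $Q$. Then
\eqref{rd} has a pulled or a pushed front at $e$ with values in $Q$. If $e=0$,
$Q=-Q$ and $f$ is odd, then there is a pulled front.
\end{theorem}

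\begin{proof}
By Gershgorin's theorem, each zero of $D$ satisfies $|\lambda-d_iz^2|\le C$ for
some $i$. Taking the trace, we get
$N\Lambda(\eta)\ge\eta^2\operatorname{tr}\mathsf D+\operatorname{tr}f'(e)$. So
Lemma \ref{disp} applies. For large $\beta$ the function $u_i+f_i(u)/\beta$
increases in $u_i$ on $Q$. Hence $u+f(u)/\beta$ maps $Q$ into itself. Let $\pi$ be
the nearest point projection onto $Q$, and let $\Gamma$ be the fundamental solution
of $\partial_t-\mathsf D\partial_x^2+\beta$. Every solution of
$$
u=\Gamma*[\beta\pi(u)+f(\pi(u))]
$$
takes values in $Q$ and solves \eqref{rd}. For $u-e$ this equation has the form
\eqref{eq}, with $\chi=D/\prod_i(\lambda+\beta-d_iz^2)$. For large $\beta$ it
satisfies (G), (K), (M), and Theorem \ref{main} applies.
\end{proof}

For example, the FitzHugh--Nagumo system with
$f(u,v)=(u-u^3-v,\ \epsilon(u-\gamma v))$ and $\epsilon,\gamma>0$ has the invariant
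boxes $|u|\le R$, $|v|\le R/\gamma$ for large $R$. So it has a pulled front at $0$
whenever $0$ is unstable, with no smallness condition on $\epsilon$.

We close by showing that the pushed alternative in Theorems \ref{main} and
\ref{system} is necessary.

\begin{proposition}\label{example}
There is a system \eqref{rd} with $N=2$, $\mathsf D=I$, an invariant box and an
unstable interior equilibrium at which there is no pulled front.
\end{proposition}

\begin{proof}
Let $W$ be smooth on $[0,\infty)$, constant near $0$ and zero on $[1,\infty)$.
Assume that $-2\le W'\le0$, and that $W'=-1$ at exactly two points, at which
$W''\ne0$. For small $\delta>0$ put
$$
\Phi(u)=u_1+\tfrac12|u|^2+\delta W(|u|/\delta),\qquad u\in\R^2 .
$$
This function has three critical points: the minimum $m=(-1,0)$, a local maximum
$(r_1,0)$, and a saddle $e=(r_2,0)$, where $0<r_1<r_2<\delta$. We have
$\Phi(m)<\Phi(e)<\Phi(r_1,0)$, and the negative eigenvalue of $\Phi''(e)$ is
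$-1/r_2$.

Now compose $\Phi$ with the diffeomorphism
$u\mapsto e+\varphi(|u-e|/\epsilon)(u-e)$. Here $\varphi$ is smooth and
non-decreasing, equals $\sqrt{r_2}$ near $0$ and equals $1$ on $[1,\infty)$, and
$\epsilon$ is small. We keep the name $\Phi$. The critical points and values are
unchanged, $|\nabla\Phi|\le4$ in the disc $|u|\le\delta$, and $\nabla\Phi=u-m$
outside this disc. The negative eigenvalue of $\Phi''(e)$ is now $-1$. For
$f=-\nabla\Phi$, large squares centered at $m$ are invariant. At $e$ we have
$\Lambda(\eta)=\eta^2+1$, $c_*=2$, $\eta_*=1$ and $\omega_*=0$.

A pulled front would be a bounded non-constant solution of
$\phi''-2\phi'=\nabla\Phi(\phi)$ with $\phi(-\infty)=e$. Since
$(\frac12|\phi'|^2-\Phi(\phi))'=2|\phi'|^2$, it would converge to $m$ at $+\infty$.
Outside the disc, the function $y(s)=\phi(-s)-m$ solves $y''+2y'=y$. Let $s_0$ be
the first time at which $\phi(-s)$ reaches the disc. As $y(-\infty)=0$, we have
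$$
y'(s_0)=\nu y(s_0),\qquad \nu=\sqrt2-1,\qquad 1-\delta\le|y(s_0)|\le1+\delta .
$$
On $[s_0,s_0+10\delta]$ the acceleration $y''$ is bounded independently of
$\delta$. Thus at $s_1=s_0+10\delta$,
$$
y=(1+10\nu\delta)y(s_0)+O(\delta^2),\qquad y'=\nu y(s_0)+O(\delta).
$$
For small $\delta$ this gives $|y|>1+\delta$ and $y\cdot y'>0$ at $s_1$. As long as
$|y|>1+\delta$, we have $(e^{2s}y\cdot y')'=e^{2s}(|y'|^2+|y|^2)>0$. So $|y|$
increases for all $s\ge s_1$. This contradicts $|y(+\infty)|=|e-m|<1+\delta$.
\end{proof}

\section{Appendix}

Let $D(\lambda,z)$ be an entire function on $\C^2$, and define $\Lambda(\eta)$,
$\eta\ge0$, by \eqref{Lambda}.

\begin{lemma}\label{disp}
Assume that $\Lambda(0)>0$ and that $\Lambda(\eta)/\eta\to+\infty$ as
$\eta\to+\infty$. Assume also that for every $L>0$ there is a real number
$\ell<\inf_{[0,L]}\Lambda$ such that the zeros of $D$ with $\Re\lambda\ge\ell$ and
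$0\le\Re z\le L$ form a bounded set.

Then $\Lambda(\eta)/\eta$ attains its minimum $c_*$ on $(0,\infty)$. If $\eta_*$ is
the smallest minimizer, then {\rm(M)} holds for some $\omega_*$, with $D$ in place
of $\chi$. Moreover, for every $c>c_*$ there are $\omega\in\R$ and $z\in\C$ with
$0<\Re z<\eta_*$ and $D(cz+i\omega,z)=0$.
\end{lemma}

\begin{proof}
By the boundedness assumption, the supremum in \eqref{Lambda} is attained,
$\Lambda$ is upper semicontinuous, and $D(\cdot,z)\not\equiv0$ for $\Re z\ge0$. By
Hurwitz's theorem, $\Lambda$ is also lower semicontinuous. The continuous function
$\Lambda(\eta)/\eta$ tends to $+\infty$ at both ends of $(0,\infty)$. So $c_*$ and
$\eta_*$ exist, and M1 holds by the definition of $\Lambda(\eta_*)$.

If $0<\eta<\eta_*$, then $c:=\Lambda(\eta)/\eta>c_*$, and every $c>c_*$ arises in
this way. A zero $(\lambda,z)$ at which $\Lambda(\eta)$ is attained has the form
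$\lambda=cz+i\omega$ with real $\omega$. This proves the last statement.

Now let $\eta\uparrow\eta_*$. Passing to a subsequence, we obtain $c_j>c_*$,
$\omega_j$ and $\tilde z_j$ such that
$$
D(c_j\tilde z_j+i\omega_j,\tilde z_j)=0,\qquad \Re\tilde z_j<\eta_*,\qquad
(c_j,\omega_j,\tilde z_j)\to(c_*,\omega_*,z_*),\qquad \Re z_*=\eta_* .
$$
It remains to replace $\omega_j$ by $\omega_*$. By the boundedness assumption, the
function $D(c_*z+i\omega_*,z)$ does not vanish identically. Choose a closed disc
centered at $z_*$ in which $z_*$ is its only zero. Let $j$ be large and let
$\omega$ lie between $\omega_j$ and $\omega_*$. Then $D(c_jz+i\omega,z)$ has no
zeros on the boundary circle. By M1, it has none on the vertical diameter. So the
number of its zeros in the left open half-disc does not depend on $\omega$, and it
is positive for $\omega=\omega_j$. For $\omega=\omega_*$ we thus obtain a zero $z_j$
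in this half-disc. Necessarily $z_j\to z_*$, which proves M2.
\end{proof}

\end{document}
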